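\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\muhat}{\widehat{\mu}}

\title{A Short Proof That Sampling Suffices\\ for Selling High-Dimensional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist who sells data through a menu of statistical experiments can find the best menu by linear programming, but the program grows with the state space. \citet{li} showed that it is enough to solve the program on $O(\min\{n^2/\varepsilon^2,1/\varepsilon^4\}\,m\log(mn/\delta))$ sampled states, where $n$ and $m$ count the buyer's types and actions. The resulting mechanism is exactly incentive compatible and, with probability $1-\delta$, loses at most $\varepsilon$ in revenue.

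We give a short proof of this theorem, for the same algorithm and with explicit constants. The original argument finds an almost feasible solution of the sampled program and repairs it in stages. We instead let each type choose from a fixed catalog that is closed under post-processing, which gives a feasible solution for every sample. A single price rule yields both terms of the minimum, and the only outside result we use is Hoeffding's inequality.
\end{abstract}

\section{Introduction}
Suppose that the owner of a dataset wants to earn as much as possible from a buyer whose use for the data is private. In the model of \citet{bbs}, the data are a {\bf state} of the world, the buyer must take an {\bf action} whose payoff depends on that state and on the buyer's {\bf type}, and the products for sale are {\bf experiments} that reveal part of the state. For example, a firm that observes road congestion may sell route advice to drivers without knowing their destinations.

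\citet{cv} showed that an optimal menu solves a linear program with variables for every state. For high-dimensional data there are too many states to list. \citet{li} removed this obstacle with a very simple algorithm: hide the realized state among a few independent draws from the prior, and solve the program as if the prior were uniform on that sample. Our purpose is to give the algorithm an equally simple analysis.

\subsection{Main Contributions}
We reprove the main theorem of \citet{li} at full strength.

\begin{quote}
{\bf Theorem~\ref{thm:main} (Informal).} {\em Solving the seller's program on a sample gives an exactly incentive-compatible mechanism. Its revenue is near-optimal with high probability, for a sample size that does not depend on the state space.}
\end{quote}

The difficulty is to show that the sampled program has a feasible solution of high revenue. The true optimal menu will not do, since sampling error can break any of its tight constraints. Two observations shorten this step, and Table~\ref{tab} lists what they replace.

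\medskip\noindent
{\bf 1. Feasibility by Construction:} Every constraint of the program, whether it concerns truthfulness, participation or obedience, compares a type's own item with a post-processed item. So if all types take their favorites from a catalog that already contains every post-processed item, all constraints hold at once. There are no violations to measure or repair, and Blackwell's theorem is not needed.

\medskip\noindent
{\bf 2. One Discount for Both Bounds:} We discount each price in proportion to the length of the longest chain of well-separated prices below it. Such a chain has at most $n$ steps because there are $n$ types, and $O(1/\varepsilon)$ steps because prices lie in $[0,1]$. The two terms in the sample bound, previously obtained from two constructions, are these two bounds on one quantity.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{7.2cm}p{4.8cm}@{}}
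\toprule
{\bf Step} & {\bf \citet{li}} & {\bf This Paper}\\ \midrule
Concentration & Two-sided bounds for experiments and for baseline utilities, then approximate feasibility & One lower-tail bound\\
Prices & Two schemes, analyzed separately & One scheme\\
Feasibility & Reassign types, coarsen experiments, verify obedience, recheck incentives by Blackwell's theorem & Closure of the catalog\\
Truthfulness & Exchange samples term by term, then interchange maxima and expectations & Condition on the sample, as in \citet{dx}\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

After reviewing related work, we set up the problem in Section~\ref{sec:prelim} and prove the theorem in Section~\ref{sec:main}.

\subsection{Related Literature}
The argument draws on information pricing, algorithmic persuasion and monopoly pricing.

{\bf Information Pricing:} The closest work is that of \citet{li}, whose proof of the theorem is the only earlier one we know. From it we keep the plan of starting from a true optimal menu, discounting its prices, and taking a union bound over maps from signals to actions. Expressing honesty and obedience jointly through such maps goes back to \citet{myerson}. \citet{cv} mention this form of the constraints, and they also treat abstention as a free null experiment.

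{\bf Persuasion from Samples:} Planting the realized state in a sample is due to \citet{dx}, and our proof of Lemma~\ref{lem:ic} is their deferred-decisions argument. \citet{cxz} used a similar sampling mechanism to sell information to a buyer with a budget.

{\bf Monopoly Pricing:} That free choice from a price list is incentive compatible is the easy half of the taxation principle \citep{rochet85}. Giving larger discounts to costlier items and letting the buyer choose again is an idea attributed to Nisan, which appears in \citet{bbhm}; see \citet{gw} for its history and \citet{hn} for a recent treatment. \citet{li} discount either by the rank of a price or by the interval in which it falls, and \citet{bps} use the rank discount in another model. Our rule combines the advantages of the two. Revenue losses linear in the menu size also appear in \citet{cfps}, and setting prices by longest paths is familiar from \citet{rochet87}.

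\section{Preliminaries}\label{sec:prelim}
We recall the setting of \citet{li}, and then write all of the seller's constraints in one form.

\subsection{Model}
\begin{itemize}
\item The {\em state} $\omega$ lies in a measurable space $\Omega$ and follows a common prior $\mu$.
\item The buyer has a set $\A$ of $m$ {\em actions}.
\item The buyer's private {\em type} is $i\in[n]$ with probability $f_i$. Type $i$ has a measurable utility function $u^i:\Omega\times\A\to[0,1]$.
\item An {\em experiment} $\pi$ draws a signal from a distribution $\pi(\cdot\mid\omega)$. A {\em menu} is a collection of experiments with nonnegative prices.
\end{itemize}
The seller commits to a menu. The buyer, who does not know the state, selects one item or abstains. A buyer who selects an item receives its signal and pays its price, which may be random. Finally the buyer acts. The buyer maximizes expected utility minus payment. We write $R^*$ for the expected revenue of an optimal menu.

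\subsection{The Seller's Program}
Consider experiments whose signals are recommended actions. For such an experiment $\pi$ and a distribution $\nu$ on $\Omega$, the utility to type $i$ of following the recommendation is
\[
u^i(\omega,\pi):=\sum_{a\in\A}\pi(a\mid\omega)\,u^i(\omega,a),
\qquad
U^i_\nu(\pi):=\E_{\omega\sim\nu}\bigl[u^i(\omega,\pi)\bigr].
\]
For a map $\sigma:\A\to\A$, the {\em post-processed} experiment $\sigma\pi$ draws $a$ from $\pi$ and recommends $\sigma(a)$. We represent abstention by an item $0$, whose experiment $\pi^0$ always recommends one fixed action and whose price is $t^0=0$. The seller's program for the prior $\nu$ is
\begin{equation}\label{eq:prog}
\begin{aligned}
\max_{(\pi^i,t^i)_{i\in[n]}}\quad & \sum_{i\in[n]} f_i t^i\\
\text{s.t.}\quad & U^i_\nu(\pi^i)-t^i\;\ge\;U^i_\nu(\sigma\pi^j)-t^j
\qquad \forall\, i\in[n],\ j\in\{0,\dots,n\},\ \sigma:\A\to\A.
\end{aligned}
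\end{equation}
The constraints with $j=0$ express individual rationality, those with $j=i$ express obedience, and the rest express incentive compatibility.

Every menu gives a feasible solution for $\nu=\mu$ with the same revenue. Indeed, let $\pi^i(\cdot\mid\omega)$ be the law of the action that type $i$ ends up taking in state $\omega$, and let $t^i$ be the expected payment of that type. The constraints hold because type $i$ could imitate type $j$, or abstain, and then apply $\sigma$. This is the usual revelation principle \citep{myerson,bbs}. Here $t^i\ge0$, and the constraints with $j=0$ give $t^i\le1$.

Since $\sigma$ can be chosen separately for each signal,
\[
\max_\sigma U^i_\nu(\sigma\pi^j)=\sum_{a\in\A}\max_{a'\in\A}\E_{\omega\sim\nu}\bigl[\pi^j(a\mid\omega)\,u^i(\omega,a')\bigr].
\]
For $j=0$ this is the constant $\max_{a'}\E_{\omega\sim\nu}[u^i(\omega,a')]$. For $j\ge1$, replace each inner maximum by a variable $v_{a,i,j}$ that is constrained to be at least each of its $m$ terms. When $\nu$ is the empirical distribution of $K$ states, this turns \eqref{eq:prog} into exactly the linear program solved by \citet{li}, whose size is polynomial in $n$, $m$ and $K$.

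\section{Near-optimal Menus from Samples}\label{sec:main}
We can now state the algorithm and its guarantee.

\begin{algorithm}[ht]
\caption{The sampling mechanism of \citet{li}}\label{alg}
\textbf{Input:} Reported type $i$, realized state $\overline\omega\sim\mu$.\qquad \textbf{Parameter:} Sample size $K$.
\begin{algorithmic}[1]
\State Draw $K-1$ independent states from $\mu$, and shuffle them uniformly with $\overline\omega$ into a list $\omega_{1:K}$.
\State Let $\muhat$ be the empirical distribution of the list. Find an optimal solution $(\widehat\pi^j,\widehat t^{\,j})_{j\in[n]}$ of \eqref{eq:prog} for $\nu=\muhat$.
\State Send a signal drawn from $\widehat\pi^i(\cdot\mid\overline\omega)$ and charge $\widehat t^{\,i}$.
\end{algorithmic}
\end{algorithm}

\begin{remark}
\citet{li} require the solver to treat the samples symmetrically, and they note that shuffling ensures this. We have written the shuffle into the first step.
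\end{remark}

\begin{theorem}[\citealp{li}, with explicit constants]\label{thm:main}
For every $K\ge 1$, Algorithm~\ref{alg} implements a direct menu that is incentive compatible, individually rational and obedient. Let $\mathrm{Rev}$ be its revenue averaged over the buyer's type. If $\varepsilon,\delta\in(0,1)$ and
\begin{equation}\label{eq:K}
K\;\ge\;8\min\left\{\frac{n^2}{\varepsilon^2},\frac{4}{\varepsilon^4}\right\}\ln\frac{n^2m^m}{\delta},
\end{equation}
then $\mathrm{Rev}\ge R^*-\varepsilon$ with probability at least $1-\delta$ over the state and the samples.
\end{theorem}

Since $\ln(n^2m^m/\delta)\le 2m\ln(mn/\delta)$, a sample of size $O(\min\{n^2/\varepsilon^2,1/\varepsilon^4\}\,m\log(mn/\delta))$ suffices, as in the original statement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two lemmas, proved in the next two subsections. The first gives the incentive properties.

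\begin{lemma}\label{lem:ic}
Under Algorithm~\ref{alg}, it is optimal for every type to participate, report truthfully and follow the recommendation.
\end{lemma}

The second bounds the value of the sampled program.

\begin{lemma}\label{lem:rev}
Let $\muhat$ be the empirical distribution of $K$ independent draws from $\mu$, where $K$ satisfies \eqref{eq:K}. With probability at least $1-\delta$, program \eqref{eq:prog} for $\nu=\muhat$ has value at least $R^*-\varepsilon$.
\end{lemma}

By Lemma~\ref{lem:ic}, type $i$ pays $\widehat t^{\,i}$. The solution does not depend on the report, so $\mathrm{Rev}=\sum_i f_i\widehat t^{\,i}$ is the value of the sampled program, and Lemma~\ref{lem:rev} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ic}: Incentive Compatibility}
Wherever the shuffle places $\overline\omega$, the list consists of $K$ independent draws from $\mu$. The position of $\overline\omega$ is therefore uniform and independent of the list and of the solution computed from it. Condition on the list and the solution. Then $\overline\omega$ has law $\muhat$ and the prices are constants, so any rule for turning the observed signal and price into an action is a map $\sigma:\A\to\A$, or a mixture of such maps. A buyer of type $i$ who takes item $j\in\{0,\dots,n\}$ and applies $\sigma$ has conditional expected payoff $U^i_{\muhat}(\sigma\widehat\pi^j)-\widehat t^{\,j}$. By \eqref{eq:prog}, this is at most the conditional expected payoff from taking item $i$ and following it. Averaging over the list and the solution proves the lemma.\qed

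\subsection{Proof of Lemma~\ref{lem:rev}: Revenue Optimality}
We use the inequality of \citet{hoeffding} in the following form: for $\eta>0$, the average of $K$ independent copies of a random variable $Z\in[-1,1]$ is at most $\E Z-\eta$ with probability at most $e^{-K\eta^2/2}$.

\medskip\noindent
{\bf The catalog.} Let $(\pi^j,t^j)_{j=0}^n$ be an optimal menu, written as a feasible solution of \eqref{eq:prog} for $\nu=\mu$ with prices in $[0,1]$. Write $j\prec i$ if $t^j<t^i-\varepsilon/2$, and let $h_j$ be the number of steps in a longest chain $j_0\prec j_1\prec\dots\prec j_h=j$. Then
\[
h_0=0,\qquad h_j\le L:=\min\{n,2/\varepsilon\},\qquad h_i\ge h_j+1\ \text{ whenever } j\prec i.
\]
Set $\eta:=\varepsilon/(2L)$ and $p^j:=t^j-\eta h_j$, so that no price drops by more than $\varepsilon/2$. The {\em catalog} consists of the entries
\[
(\sigma\pi^j,\;p^j),\qquad j\in\{0,\dots,n\},\quad \sigma:\A\to\A.
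\]
It does not depend on the sample. Give each type $i$ an entry $(\pi,p)$ that maximizes $U^i_{\muhat}(\pi)-p$.

\medskip\noindent
{\bf Feasibility.} The catalog contains $(\pi^0,0)$. Post-processing any entry gives another entry with the same price, because $\tau(\sigma\pi^j)=(\tau\circ\sigma)\pi^j$. Each constraint of \eqref{eq:prog} for $\nu=\muhat$ thus compares a type's favorite entry with some entry of the catalog. Hence the assignment is feasible for every sample.

\medskip\noindent
{\bf Revenue.} Fix a type $i$, an index $j\prec i$ and a map $\sigma$, and let
\[
Z(\omega):=u^i(\omega,\pi^i)-u^i(\omega,\sigma\pi^j)\in[-1,1].
\]
If type $i$ is given $(\sigma\pi^j,p^j)$, then it weakly prefers this entry to $(\pi^i,p^i)$ under $\muhat$, and so
\[
\E_{\muhat}Z\;\le\;p^i-p^j\;\le\;t^i-t^j-\eta\;\le\;\E_\mu Z-\eta .
\]
The second inequality uses $h_i\ge h_j+1$, and the third is a constraint of \eqref{eq:prog} for $\nu=\mu$. By Hoeffding's inequality and \eqref{eq:K}, this event has probability at most $e^{-K\varepsilon^2/(8L^2)}\le\delta/(n^2m^m)$.

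There are at most $n^2m^m$ such triples $(i,j,\sigma)$. So with probability at least $1-\delta$, every type $i$ is given an entry whose index $j$ satisfies $t^j\ge t^i-\varepsilon/2$, and it pays $p^j\ge t^j-\varepsilon/2\ge t^i-\varepsilon$. The assignment then has value at least $\sum_i f_i(t^i-\varepsilon)=R^*-\varepsilon$.\qed

\begin{remark}
As in \citet{li}, program \eqref{eq:prog} places no sign constraint on prices. Adding one leaves the proof unchanged, since $t^j\ge h_j\varepsilon/2$ gives $p^j\ge0$. It also leaves the optimal value unchanged. Given any feasible solution, raise its negative prices to zero and let the affected types choose again among all post-processed items. The other types still hold their favorites, so the result is feasible as above, and no payment has decreased.
\end{remark}

\section{Conclusion}
We have derived the sampling theorem of \citet{li} from one catalog and one tail bound. The catalog appears only in the analysis, so its exponential size does not affect the running time. The proof uses $L\ge1$ only as an upper bound on the length of a chain of well-separated optimal prices. In particular, if some optimal menu has $c\ge1$ distinct prices, then $8c^2\varepsilon^{-2}\ln(n^2m^m/\delta)$ samples suffice. We do not know whether the factor $L^2$ is necessary in general.

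\end{document}
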